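# $L_1$-uniqueness without ellipticity: Sobolev coefficients and optimal growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson and Sikora proved that conservativeness, $L_1$-uniqueness, Markov uniqueness and zero boundary capacity are equivalent for $H=-\operatorname{div}(C\nabla)$, provided $C$ is locally Lipschitz, strictly positive and of limited growth. We prove this for $C=\sigma\sigma^T$ with $\sigma\in W^{1,2}_{\rm loc}$, assuming no ellipticity, continuity or local boundedness. Our growth condition is strictly weaker than the Täcklind volume condition and its recent capacity refinement, and it needs no pointwise bound. We show that the Sobolev exponent $2$ cannot be lowered. In dimension $d\ge2$ we determine exactly which radial bounds on $C$ guarantee the equivalence.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be open and let $C\in W^{1,1}_{\rm loc}(\Omega)$ be a symmetric nonnegative matrix field. Function spaces are real. The operator $H\varphi=-\operatorname{div}(C\nabla\varphi)$ maps $C_c^\infty(\Omega)$ into $L_1(\Omega)$.

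A *Markov extension* is a symmetric submarkovian $C_0$-semigroup on $L_2$ whose $L_1$-generator extends $-H$. Equivalently, its resolvent at $1$ sends $(1+H)\varphi$ to $\varphi$ for all test functions $\varphi$. If $HC_c^\infty\subset L_2$, this is the usual notion. Consider the following conditions; the semigroup $S$ and the capacity are defined in §1.2.

- **I.** The Dirichlet semigroup $S$ is conservative: $S_t1=1$.
- **II.** $H$ is $L_1$-unique: exactly one extension of $-H$ generates a $C_0$-semigroup on $L_1$.
- **III.** $H$ is Markov unique: it has exactly one Markov extension.
- **IV.** $\operatorname{cap}(\partial\Omega)=0$.

For a nondecreasing $c:[0,\infty)\to(0,\infty)$ put $\mu(s)=\int_0^sc(t)^{-1/2}dt$.

### 1.1 Known results

Robinson and Sikora [RS, Theorem 1.1] assume $C\in W^{1,\infty}_{\rm loc}(\overline\Omega)$ and $0<C(x)\le c(|x|)I$. They prove I⇔II⇒III⇒IV, the first equivalence going back to Davies [D]. They prove IV⇒III if $\mu(\infty)=\infty$, and the equivalence of all four conditions if
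$$\int_0^\infty s^{d/2}e^{-\lambda\mu(s)^2}ds<\infty\quad\text{for some }\lambda>0.\tag{1}$$

*Growth.* Robinson [R] proved III⇒II for strictly positive $C\in W^{1,\infty}_{\rm loc}(\Omega)$ when the intrinsic balls $B(r)$ are bounded and $\int^\infty r\,dr/\log|B(r)|=\infty$. This is the volume test of Grigor'yan [G] and Sturm [S]. Ding, Huang, Liu and Zhou [DHLZ], following work on graphs [GHHS], replaced volume by capacity in the test for conservativeness. For diffusions, all these tests need an exhaustion function with bounded carré du champ. For other conservativeness criteria see [V].

*Regularity.* The form version of III⇔IV holds for bounded, measurable, locally elliptic coefficients [LR]. Le Bris and Lions [LL] treat degenerate $\sigma\in W^{1,2}_{\rm loc}(\mathbb R^d)$ with $\sigma/(1+|x|)\in L_2+L_\infty$. They prove parabolic uniqueness among solutions *assumed* to satisfy $\sigma^T\nabla u\in L_2$; see [ABR] for the connection with Markov uniqueness. Condition II concerns all bounded distributional solutions, so this assumption is not available to us. It was removed in [BCC] for uniformly elliptic Sobolev $C$ with bounded divergence. The degenerate result in [T] uses two derivatives of $C$.

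### 1.2 New results

Except in Theorem D and Section 7, we assume only
$$C=\sigma\sigma^T,\qquad \sigma\in W^{1,2}_{\rm loc}(\Omega;\mathbb R^{d\times n}).\tag{2}$$
Taking $\sigma=C^{1/2}$, this covers every $C\in W^{1,2}_{\rm loc}$ that is locally uniformly positive, and hence the operators of [RS] and the symmetric operators of [R]. It also allows $C$ to change rank or vanish inside $\Omega$.

For $u\in L_{2,\rm loc}$ define the distribution $Xu=\sigma^T\nabla u$ by $\langle Xu,\omega\rangle=-\int u\operatorname{div}(\sigma\omega)$. Put
$$\mathcal W=\{u\in L_{2,\rm loc}:Xu\in L_{2,\rm loc}\},\qquad \Gamma(u)=|Xu|^2,$$
$$h(u,v)=\int Xu\cdot Xv,\qquad h_1(u,v)=h(u,v)+\int uv,$$
and write $h(u)=h(u,u)$, $h_1(u)=h_1(u,u)$.

The space $D_N=\{u\in L_2:Xu\in L_2\}$ is complete for $h_1$. Let $D_0$ be the closure of $C_c^\infty(\Omega)$ in it, and let $S$ be the semigroup of $(h,D_0)$. Let $\operatorname{cap}(\partial\Omega)$ be the infimum of $h_1(\psi)$ over all $\psi\in D_N$ with $\psi\ge1$ a.e. on $O\cap\Omega$ for some open $O\supset\partial\Omega$. For the operators of [RS], these definitions agree with theirs.

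Let $\mathcal B$ denote one of the three classes
$$\mathcal B_0=D_0\cap L_\infty,\qquad \mathcal B_N=D_N\cap L_\infty,\qquad \mathcal B_b=\{u\in\mathcal B_N:u\text{ vanishes off a bounded set}\}.$$
An *exhaustion* in $\mathcal B$ is a sequence $\chi_k\in\mathcal B$ such that $0\le\chi_k\le1$, $\chi_k\to1$ a.e., and $\chi_{k+1}=1$ a.e. on $\{\chi_k>0\}$. Define
$$V(\chi)=\inf\{h(\phi):\phi\in\mathcal B,\ \phi\ge\chi\},$$
$$\Lambda(\chi)=\inf_{\lambda\ge0,\ 1\le p<\infty}\Big(\lambda\log(e+V(\chi))+p\,\|(\Gamma(\chi)-\lambda)_+\|_p\Big).$$
We say that **(G) holds in $\mathcal B$** if some exhaustion in $\mathcal B$ satisfies
$$\sum_k\frac1{1+\Lambda(\chi_k)}=\infty.\tag{G}$$

**Theorem A.** Assume (2).

(a) I⇔II⇒III, and III holds if and only if $D_0=D_N$.

(b) If $\operatorname{tr}C$ is integrable on bounded subsets of $\Omega$, then III⇒IV.

(c) If some exhaustion in $\mathcal B_b$ has $\Gamma(\chi_k)$ bounded in $L_1+L_\infty$, then IV⇒III.

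(d) If (G) holds in $\mathcal B_0$, then I holds. If it holds in $\mathcal B_N$, then III⇒I. If it holds in $\mathcal B_b$, then IV⇒I.

In particular, I–IV are equivalent if the hypothesis of (b) holds and (G) holds in $\mathcal B_b$.

**Proposition B.** Each of the following implies (G) in $\mathcal B$.

(i) Some exhaustion in $\mathcal B$ and some exponents $p_k\in[1,\infty)$ satisfy $\sum_k(1+p_k\|\Gamma(\chi_k)\|_{p_k})^{-1}=\infty$.

(ii) There is $\rho:\Omega\to[0,\infty)$ with $(r-\rho)_+\in\mathcal B$ for all $r$, such that
$$\int_1^\infty\frac{r\,dr}{\log(e+v(r))+E(r)}=\infty,\qquad E(r)=\int_{\{\rho<r\}}(\Gamma(\rho)-1)_+.\tag{3}$$
Here $v(r)$ is either the volume $|\{\rho<r\}|$ or the capacity $V(1_{\{\rho<r\}})$. On $\{\rho<r\}$, $\Gamma(\rho)$ means $\Gamma((r-\rho)_+)$.

(iii) $\mathcal B=\mathcal B_b$ and $x\cdot C(x)x\le|x|^2c(|x|)(1+g(x))$, where $g\ge0$, $\int_{\Omega\cap\{|x|<s\}}g=O(\log s)$ as $s\to\infty$, and
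$$\int_e^\infty\frac{\mu(s)^2}{s\log^2s}\,ds=\infty.\tag{4}$$

Condition (1) forces $\mu(s)^2\ge\delta\log s$ for some $\delta>0$ and all large $s$, so it implies (4). If $\|C(x)\|\le c(|x|)$ and $\mu(\infty)=\infty$, then (c) applies with $\chi_k=1\wedge(2-2^{-k}\mu(|x|))_+$. Thus Theorem A contains all of [RS, Theorem 1.1]. The case $E=0$ of (3) gives the criteria of [R] and [DHLZ] for $H$.

The gain in growth is strict even for smooth elliptic coefficients. Let $\Omega=\mathbb R^d$ with $d\ge3$, and put
$$c(s)=\langle s\rangle^2\log\langle s\rangle\log\log\langle s\rangle,\qquad \langle s\rangle=(400+s^2)^{1/2}.$$
Choose a smooth integrable $g\ge0$ with $g\ge(1+|x|)^4$ on the edges of the lattice $\mathbb Z^d$. For $C=c(|x|)(1+g)I$, part (iii) applies, so $H$ is $L_1$-unique. Travel along the edges shows that the intrinsic diameter is finite. Hence every $\rho$ with bounded $\Gamma(\rho)$ is bounded, and none of the tests in [G, S, R, DHLZ] applies.

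We do not claim that (G) is necessary for an individual operator. The hypotheses are optimal in the following two senses.

**Theorem C.** Fix $d\ge2$ and $c$. Consider all operators satisfying (2) and $\|C(x)\|\le c(|x|)$ on open subsets of $\mathbb R^d$.

(i) III⇒II holds for all of them if and only if (4) holds.

(ii) IV⇒III holds for all of them if and only if $\mu(\infty)=\infty$.

The counterexamples can be taken with $\Omega=\mathbb R^d$ and $C$ smooth and positive definite.

For the operators of [RS], sufficiency in (i) can also be deduced from [R]. The main point of Theorem C is necessity for every $c$, however irregular. For $c\asymp s^2\log s\,(\log\log s)^\alpha$, condition (4) means $\alpha\le1$. The counterexample in [RS, Example 4.1] is described there as having $\alpha=1$, but its defining formula gives $\alpha=2$.

**Theorem D.** Let $d\ge2$ and $1\le p<2$. There is a bounded, uniformly elliptic $C$ on $\mathbb R^d$, with $C,C^{1/2}\in W^{1,p}_{\rm loc}$, for which I, III and IV hold but II fails.

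The main new local ingredient is Theorem 2 below: under (2), bounded distributional solutions automatically have locally finite energy. Throughout, $K$ denotes a constant that may change from line to line.

## 2. Preliminaries

Write $k_\varepsilon=\varepsilon^{-d}k(\cdot/\varepsilon)$. Fix an even mollifier $j\ge0$ supported in the unit ball. We use the commutator lemma of DiPerna and Lions [DL].

**Lemma 1.** Let $\sigma\in W^{1,2}(\mathbb R^d)$ and $k\in C_c^\infty(\mathbb R^d)$, and let $v\in L_2$ have compact support. Then $r^k_\varepsilon=X(k_\varepsilon*v)-k_\varepsilon*Xv$ satisfies
$$\|r^k_\varepsilon\|_1\le K_k\|\nabla\sigma\|_2\|v\|_2,\qquad \|r^k_\varepsilon\|_2\le K_k\|\nabla\sigma\|_2\|v\|_\infty.$$
As $\varepsilon\to0$, it tends to $0$ in $L_1$, and also in $L_2$ if $v$ is bounded.

*Proof.* With the divergence taken column by column,
$$r^k_\varepsilon(x)=\int(\sigma(x)-\sigma(x-y))^T\nabla k_\varepsilon(y)\,v(x-y)\,dy+k_\varepsilon*(v\operatorname{div}\sigma)(x).$$
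The bounds follow from $\|\sigma-\sigma(\cdot-y)\|_2\le|y|\|\nabla\sigma\|_2$. They reduce the convergence statements to $\sigma\in C_c^\infty$. In that case the formula gives $\|r_\varepsilon^k\|_2\le K\|v\|_2$, so we may also take $v\in C_c^\infty$. The convergence is then clear. ∎

After localization, Lemma 1 shows that for $u\in\mathcal W$ we have $X(j_\varepsilon*u)\to Xu$ in $L_{1,\rm loc}$. The convergence holds in $L_{2,\rm loc}$ if $u$ is bounded. Passing to the limit in the identities for smooth functions gives the following facts.

- The Leibniz rule holds for bounded elements of $\mathcal W$.
- The chain rule $X\Psi(u)=\Psi'(u)Xu$ holds for $u\in\mathcal W$ and Lipschitz $\Psi\in C^1$. Approximating one-sided derivatives extends it to piecewise $C^1$ functions and shows that $Xu=0$ a.e. on each level set. In particular $(h,D_0)$ and $(h,D_N)$ are Dirichlet forms.
- Let $\mathcal B_c$ be the set of bounded elements of $\mathcal W$ with compact support in $\Omega$. Each is the $h_1$-limit of its mollifications, so $\mathcal B_c\subset D_0$.
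- For bounded $u\in\mathcal W$, test vector fields $\omega$ and test functions $\varphi$,
$$\int Xu\cdot\sigma^T\omega=-\int u\operatorname{div}(C\omega),\qquad h(u,\varphi)=\int uH\varphi.\tag{5}$$

Let $R=\int_0^\infty e^{-t}S_t\,dt$, which acts on every $L_p$. Condition I is equivalent to $R1=1$. For $f\in L_1\cap L_\infty$, (5) gives
$$\int f\varphi=h_1(Rf,\varphi)=\int f\,R(1+H)\varphi .$$
Hence $R(1+H)\varphi=\varphi$, and $S$ is a Markov extension. The same argument applies to the semigroup of $(h,D_N)$.

A restriction of a $C_0$-generator has a unique generator extension exactly when its domain is a core [E, Theorem 1.2]. So II means that $(1+H)C_c^\infty$ is dense in $L_1$. Equivalently,
$$u\in L_\infty,\quad\int u(1+H)\varphi=0\ \text{ for all }\varphi\in C_c^\infty(\Omega)\quad\Longrightarrow\quad u=0.\tag{6}$$

## 3. Bounded solutions have finite energy

**Theorem 2.** Assume (2). Let $u\in L_{\infty,\rm loc}$ and $f\in L_{1,\rm loc}$ satisfy $\int uH\varphi=\int f\varphi$ for all $\varphi\in C_c^\infty(\Omega)$. Then $u\in\mathcal W$.

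*Proof.* Fix $\eta\in C_c^\infty(\Omega)$ and put $v=\eta u$, $g=Xv$. It suffices to prove $g\in L_2$. Multiplying $\sigma$ by a cutoff equal to $1$ near $\operatorname{supp}\eta$, we may assume $\sigma\in W^{1,2}(\mathbb R^d)$. The equation will only be tested on multiples of $\eta$.

Since $v$ is bounded, $\langle g,\omega\rangle=-\int v\operatorname{div}(\sigma\omega)$ is continuous in $\omega\in W^{1,2}$. Thus $g\in W^{-1,2}$, and both
$$a(\varepsilon)=\|j_\varepsilon*g\|_2,\qquad N(\varepsilon)=\|(1-\varepsilon^2\Delta)^{-1/2}g\|_2$$
are finite for every $\varepsilon>0$.

*Step 1: the localized equation.* For $\psi\in C_c^\infty(\mathbb R^d)$ we have $X\psi\in W^{1,2}$ and $H(\eta\psi)=\eta H\psi+\psi H\eta-2X\eta\cdot X\psi$. Therefore
$$\langle g,X\psi\rangle=\int vH\psi=\int(\eta f-uH\eta)\psi+2\int uX\eta\cdot X\psi ,$$
and so
$$|\langle g,X\psi\rangle|\le K(\|\psi\|_\infty+\|X\psi\|_2).\tag{7}$$

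*Step 2: an estimate at one scale.* Take $k=j*j$ and $\psi=k_\varepsilon*v$. Then
$$X\psi=k_\varepsilon*g+r_\varepsilon^k,\qquad \partial_ir^k_\varepsilon=\varepsilon^{-1}r_\varepsilon^{\partial_ik}+(\partial_i\sigma)^T\nabla\psi .$$
Lemma 1 and $\|\nabla\psi\|_\infty\le K/\varepsilon$ give $\|r_\varepsilon^k\|_2+\varepsilon\|\nabla r_\varepsilon^k\|_2\le K$. Consequently
$$|\langle g,r_\varepsilon^k\rangle|\le KN(\varepsilon),\qquad\|X\psi\|_2\le a(\varepsilon)+K.$$
Since $\|\psi\|_\infty\le\|v\|_\infty$, (7) yields
$$a(\varepsilon)^2=\langle g,X\psi\rangle-\langle g,r^k_\varepsilon\rangle\le K(1+a(\varepsilon)+N(\varepsilon)).$$
Hence, with $K$ independent of $\varepsilon$,
$$a(\varepsilon)^2\le K(1+N(\varepsilon)).\tag{8}$$

*Step 3: averaging over smaller scales.* The function $\hat j(\xi)=\int j(x)\cos(x\cdot\xi)\,dx$ is at least $1/2$ for $|\xi|\le1$. Thus
$$\int_0^1s\,\hat j(s\xi)^2ds\ge\frac1{8(1+|\xi|^2)}\qquad(\xi\in\mathbb R^d).$$
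Also $N(s\varepsilon)\le N(\varepsilon)/s$ for $0<s\le1$. Plancherel's theorem and (8) now give
$$N(\varepsilon)^2\le8\int_0^1s\,a(s\varepsilon)^2ds\le K(1+N(\varepsilon)).$$
As $N(\varepsilon)$ is finite, it is bounded independently of $\varepsilon$. Monotone convergence on the Fourier side gives $g\in L_2$. ∎

## 4. Proof of Theorem A(a)–(c)

**Lemma 3.** Let $u\in\mathcal W$ be bounded, with $u\le1$ and $\int u(1+H)\varphi\le0$ for all test functions $\varphi\ge0$. Then $u\le1-R1$.

*Proof.* Put $v=1-u\ge0$. By (5) and mollification, $h_1(v,\varphi)\ge\int\varphi$ for $0\le\varphi\in\mathcal B_c$.

Let $f\in L_2$ with $0\le f\le1$, and put $w=Rf$. Then $h_1(w-v,\varphi)\le0$ for the same $\varphi$. Choose test functions $w_n\to w$ in $D_0$. Since $v\ge0$, the function $\varphi_n=(w_n-v)_+$ lies in $\mathcal B_c$, and
$$h_1(\varphi_n)=h_1(w_n-v,\varphi_n)\le h_1(w_n-w,\varphi_n).$$
Thus $h_1(\varphi_n)\le h_1(w_n-w)\to0$, which gives $Rf\le v$. Let $f\uparrow1$. ∎

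**I⇔II.** Assume I, and let $u$ satisfy the hypothesis of (6), normalized so that $|u|\le1$. By Theorem 2, $u\in\mathcal W$. Lemma 3 applied to $\pm u$ gives $u=0$. Conversely, $1-R1$ satisfies the hypothesis of (6), because $\int H\varphi=0$ and $R(1+H)\varphi=\varphi$. So II implies I.

**II⇒III** holds because distinct Markov extensions induce distinct semigroups on $L_1$.

The next lemma is a version of the standard maximality argument in [E, Chapter 3]. It uses only $C\in W^{1,1}_{\rm loc}$.

**Lemma 4.** Let $T$ be a Markov extension, $f\in L_1\cap L_\infty$ and $u=\int_0^\infty e^{-t}T_tf\,dt$. Then $\int u(1+H)\varphi=\int f\varphi$ for all test functions $\varphi$. For all test vector fields $\omega$,
$$\Big|\int u\operatorname{div}(C\omega)\Big|\le\|f\|_2\Big(\int\omega\cdot C\omega\Big)^{1/2}.\tag{9}$$

*Proof.* The first claim follows from symmetry of the resolvent. On $L_1\cap L_\infty$ define
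$$Q_t(v,w)=\frac1{2t}\big(T_t(vw)-vT_tw-wT_tv+vw\big).$$
Since $(T_tv)^2\le T_t(v^2)$, we have $Q_t(v,v)\ge0$ a.e. Moreover, as $t\to0$,
$$\int Q_t(u,u)\le t^{-1}\int u(u-T_tu)\longrightarrow\int u(f-u)\le\|f\|_2^2.$$
For test functions $\chi,\varphi$, symmetry and the $L_1$-convergence of difference quotients give
$$\int\chi Q_t(v,\varphi)\longrightarrow\frac12\int v\big(\chi H\varphi+H(\chi\varphi)-\varphi H\chi\big)=-\int v\operatorname{div}(\chi C\nabla\varphi).$$
Choose test functions $\varphi_i$ equal to $x_i$ near $\operatorname{supp}\omega$. The Cauchy–Schwarz inequality, first pointwise and then for the integral, gives
$$\Big|\sum_i\int\omega_iQ_t(u,\varphi_i)\Big|^2\le\int Q_t(u,u)\cdot\sum_{i,l}\int\omega_i\omega_lQ_t(\varphi_i,\varphi_l).$$
Letting $t\to0$ proves (9). ∎

**III is equivalent to $D_0=D_N$.** Both forms give Markov extensions, so III implies equality.

Conversely, assume $D_0=D_N$ and let $T,f,u$ be as in Lemma 4. By Theorem 2, $u\in\mathcal W$. Take $\omega=\chi\nabla(j_\varepsilon*u)$ in (5) and (9), where $0\le\chi\le1$ is a test function. Letting $\varepsilon\to0$ gives $\int\chi\Gamma(u)\le\|f\|_2^2$. Thus $u\in D_N=D_0$. Since $h_1(u,\varphi)=\int f\varphi$ for all test functions, $u=Rf$. Hence $T=S$. This proves (a).

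**Proof of (b).** Choose $\zeta_n\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $\{|x|<n\}$. By the hypothesis and III, $\zeta_n|_\Omega\in D_N=D_0$. Given $\varepsilon>0$, choose $\varphi_n\in C_c^\infty(\Omega)$ with $h_1(\zeta_n-\varphi_n)^{1/2}\le2^{-n}\varepsilon$.

Then $\psi=\sum_{n\ge1}|\zeta_n-\varphi_n|$ has $h_1(\psi)\le\varepsilon^2$. It is at least $1$ on $O\cap\Omega$, where $O=\bigcup_n(\{|x|<n\}\setminus\operatorname{supp}\varphi_n)$ is open and contains $\partial\Omega$. So IV holds.

**Proof of (c).** We first show that
$$\text{IV}\ \Longrightarrow\ \mathcal B_b\subset\mathcal B_0.\tag{10}$$
By IV and truncation, there are $0\le\psi_n\le1$, equal to $1$ near $\partial\Omega$, with $\psi_n\to0$ in $D_N$ and a.e. For $\phi\in\mathcal B_b$ we have $\phi(1-\psi_n)\in\mathcal B_c$. Both $\phi\psi_n$ and $X(\phi\psi_n)=\phi X\psi_n+\psi_nX\phi$ tend to $0$ in $L_2$. This proves (10).

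Now let $u\in\mathcal B_N$. By (10), $\chi_ku\in D_0$, and $\chi_ku\to u$ in $L_2$. Since $u^2\in L_1\cap L_\infty$, the energies
$$h(\chi_ku)\le2h(u)+2\int u^2\Gamma(\chi_k)$$
are bounded. Weak compactness gives $u\in D_0$. By truncation $\mathcal B_N$ is dense in $D_N$, so $D_0=D_N$. ∎

## 5. The growth condition

### Proof of Theorem A(d)

Enlarging $\mathcal B$ preserves (G). Under III we have $\mathcal B_N=\mathcal B_0$, and under IV we have (10). It therefore suffices to show that (G) in $\mathcal B_0$ implies I.

Steps 1 and 2 below adapt the truncated resolvent argument of [DHLZ, Section 3]. Step 3 removes their pointwise gradient bound.

Suppose $R1\ne1$, and let $(\chi_k)$ be any exhaustion in $\mathcal B_0$. For some $m$ there is a set $A\subset\{\chi_m=1\}\cap\{R1<1\}$ with $0<|A|\le1$. Put
$$w=R1_A,\qquad b=|A|-\int w=\int_A(1-R1)\in(0,1].$$
Then $0\le w\le1$ and $\int w\le1$.

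*Step 1: weighted energy bounds.* Let $\Psi$ be nondecreasing, Lipschitz and piecewise $C^1$, with $\Psi(0)=0$. Testing the resolvent equation with $\Psi(w)$ gives
$$\int\Psi'(w)\Gamma(w)\le\int_A\Psi(w)\le\Psi(1).$$
For $0<\tau<1$ and $p\ge1$ we deduce, using monotone convergence for the last bound,
$$h(w\wedge\tau)\le\tau,\qquad\int_{\{w>\tau\}}\frac{\Gamma(w)}w\le\log\frac1\tau,\qquad\int_{\{w>0\}}w^{1/p-1}\Gamma(w)\le p.\tag{11}$$
In particular, the measure
$$d\nu=1_{\{w>0\}}\Big(2w+\Gamma(w)\sum_{n\ge1}2^{2-n}w^{1/n-1}\Big)dx$$
is finite.

*Step 2: a lower bound on the flux.* Fix $k\ge m$ and write $\chi=\chi_k$. Put
$$\tau=\frac{b^2}{4(e+V(\chi))},\qquad q=w\wedge\tau,\qquad z=w-q.$$
We have $e^{-t}S_tw\le w$, and hence $e^{-t}S_tq\le q$. It follows that
$$h_1(q,\psi)=\lim_{t\to0}t^{-1}\int(q-e^{-t}S_tq)\psi\ge0\qquad(0\le\psi\in D_0).$$
So for $\phi\in\mathcal B_0$ with $\chi\le\phi\le1$,
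$$|A|=h_1(w,\chi)\le h_1(z,\chi)+h_1(q,\phi)\le h(z,\chi)+(\tau h(\phi))^{1/2}+\int w .$$
The restriction $\phi\le1$ does not change the infimum $V(\chi)$. Thus $h(z,\chi)\ge b/2$, and
$$\frac b2\le\int_{A_k}|Xw|\,|X\chi|,\qquad A_k=\{0<\chi_k<1,\ w>\tau\}.\tag{12}$$
The sets $A_k$ are pairwise disjoint up to null sets.

*Step 3: an upper bound on the flux.* Fix $\lambda\ge0$ and $p\ge1$ such that $g=(\Gamma(\chi)-\lambda)_+\in L_p$. Put
$$\alpha=\int_{A_k}w,\qquad\beta=\frac1p\int_{A_k}w^{1/p-1}\Gamma(w)\le1 .$$
By (11) and the Cauchy–Schwarz and Hölder inequalities,
$$\Big(\int_{A_k}|Xw|\Big)^2\le\alpha\log\frac1\tau,$$
$$\Big(\int_{A_k}|Xw|\sqrt g\Big)^2\le p\beta\int_{A_k}g\,w^{1-1/p}\le p\|g\|_p\,\beta\alpha^{1-1/p}.$$
Considering the cases $\alpha\ge2^{-p}$ and $\alpha<2^{-p}$ gives $\alpha^{1-1/p}\le2\alpha+2^{1-p}$. With $n=\lceil p\rceil$, and since $w\le1$,
$$\beta\alpha^{1-1/p}\le2\alpha+2^{2-n}\int_{A_k}w^{1/n-1}\Gamma(w)\le\nu(A_k).$$
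Inserting $|X\chi|\le\sqrt\lambda+\sqrt g$ into (12), we obtain
$$\frac{b^2}4\le2\Big(\lambda\log\frac1\tau+p\|g\|_p\Big)\nu(A_k).$$
Also $\log(1/\tau)\le(1+\log(4/b^2))\log(e+V(\chi))$. Taking the infimum over $\lambda$ and $p$ gives $1\le K\Lambda(\chi_k)\nu(A_k)$, where $K$ depends only on $b$. Hence
$$\sum_{k\ge m}\frac1{\Lambda(\chi_k)}\le K\nu(\Omega)<\infty ,$$
and (G) fails. This completes the proof of Theorem A. ∎

### Proof of Proposition B

For (i), take $\lambda=0$.

For (ii), let $v$ first be the capacity. Take $\chi_k=1\wedge(2-2^{-k}\rho)_+$, $\lambda=4^{-k}$ and $p=1$. Then
$$\Lambda(\chi_k)\le L_k:=4^{-k}\big(\log(e+v(2^{k+1}))+E(2^{k+1})\big).$$
Since $v$ and $E$ are nondecreasing, (3) gives $\sum1/L_k=\infty$. As each $L_k>0$, also $\sum1/(1+L_k)=\infty$.

For $r\ge1$, the cutoff $1\wedge(2-\rho/r)_+$ shows that
$$V(1_{\{\rho<r\}})\le|\{\rho<2r\}|+E(2r).$$
Since $\log(e+x+y)\le\log(e+x)+y$, the volume version of (3) implies the capacity version.

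For (iii), note that (4) forces $\mu(\infty)=\infty$. The function $\rho=\mu(|x|)$ has $\Gamma(\rho)\le1+g$ and $(r-\rho)_+\in\mathcal B_b$. At $r=\mu(s)$ with $s\ge e$, the denominator in the volume version of (3) is at most $K\log s$. Integration by parts gives
$$2\int_e^L\frac{\mu\,d\mu}{\log s}\ge\int_e^L\frac{\mu(s)^2}{s\log^2s}ds-\mu(e)^2 .$$
So (4) implies (3). ∎

## 6. Proof of Theorem C

Sufficiency follows from Theorem A and Proposition B. For necessity, put $c(s)=c(0)$ for $s<0$. Multiplying $C$ by a positive constant changes none of I–IV. So it is enough to find examples with $\|C(x)\|\le Kc(|x|)$.

### A tube construction

Suppose $a,w:\mathbb R\to(0,\infty)$ are smooth, $a\le c$, both $w$ and $w'$ are bounded, and
$$\int_0^\infty\frac1{a(s)w(s)}\int_0^sw(r)\,dr\,ds<\infty.\tag{13}$$
Choose a bounded smooth $\beta$ with $\beta(z)=z$ for $|z|\le2$. Write $s=x_1$ and $z=x_2/w(s)$, and set
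$$Z=e_1+w'(s)\beta(z)e_2,\qquad C=a(s)ZZ^T+w(s)^2e_2e_2^T+\sum_{i\ge3}e_ie_i^T .$$
This matrix is smooth and positive definite on $\mathbb R^d$, and $\|C(x)\|\le Kc(|x|)$. On $\{|z|<2\}$ we have $Z\cdot\nabla z=0$ and $\operatorname{div}Z=w'/w$.

Let $0\le\theta\le1$ be smooth, nondecreasing, not identically zero, and zero on $(-\infty,s_0]$. Define
$$\psi(s)=\int_{s_0}^s\frac1{a(t)w(t)}\int_{s_0}^t\theta(r)w(r)\,dr\,dt .$$
Then $(aw\psi')'=\theta w$. By (13), $0\le\psi\le\theta/(6d)$ if $s_0$ is large.

The function $\zeta(z)=(1-z^2)_+^3$ is $C^2$, and
$$\zeta''+6\zeta=(1-z^2)_+(18z^2+6z^4)\ge0.$$
Put $\Pi=\zeta(z)\prod_{i\ge3}\zeta(x_i)$ and $U=\psi(s)\Pi$. Then $0\le U\le1$, $U\ne0$, and
$$\operatorname{div}(C\nabla U)\ge\big(\theta-6(d-1)\psi\big)\Pi\ge U.\tag{14}$$
By Lemma 3, $R1\ne1$. So I and II fail.

It remains to choose $a$ and $w$. Let $\kappa$ be a smooth probability density supported in $[1,2]$.

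### Necessity in (i)

Suppose the integral in (4) converges. Replace $c$ on $[0,\infty)$ by $\min\{c,(e+s)^2\log^2(e+s)\}$. This increases $\mu$ by at most $\log\log(e+s)$, so the integral still converges, and now $\mu(\infty)=\infty$. By Theorem A(c), any operator given by the tube construction is then Markov unique.

Put $M(t)=\mu(e^t)$ and $\ell_k=M(2^{k+1})-M(2^k)>0$ for $k\ge0$. Since $\int_1^\infty M^2t^{-2}dt<\infty$ and $M$ increases, $\sum2^{-k}\ell_k^2<\infty$. Define a locally absolutely continuous $v$ by
$$v=0\ \text{ on }(-\infty,1],\qquad v'=2^{k-2}M'/\ell_k\ \text{ on }(2^k,2^{k+1}).$$
Then $0\le v(t)\le t/2$ for $t\ge0$, and
$$\int_1^\infty\frac{(M')^2}{v'}dt=4\sum_k2^{-k}\ell_k^2<\infty .$$

Let $y=\kappa*v$. For $t\ge3$ we have $0\le y\le t/2$, $y'>0$ and $|y'|+|y''|\le Kt$. Thus $m(s)=e^{y(\log s)}$ satisfies $1\le m\le\sqrt s$ and $m'>0$ for $s\ge e^3$, and $m',m''$ are bounded there.

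Let $w$ be smooth and positive, constant near $-\infty$, and equal to $m'$ on $[e^4,\infty)$. Then $\int_0^sw\le Km(s)$ for $s\ge e^4$. Let $a=\kappa*c\le c$.

For $t\ge4$ and $r\in[1,2]$ we have $a(e^t)\ge c(e^t-2)\ge c(e^{t-r})$. Since $M'(t)^2=e^{2t}/c(e^t)$ a.e., this gives $e^{2t}/a(e^t)\le e^4M'(t-r)^2$ a.e. By Jensen's inequality, $1/y'\le\kappa*(1/v')$ on $[4,\infty)$. Therefore
$$\int_{e^4}^\infty\frac m{a\,m'}\,ds=\int_4^\infty\frac{e^{2t}\,dt}{a(e^t)y'(t)}\le e^4\int_1^\infty\frac{(M')^2}{v'}dt<\infty .$$
So (13) holds. The resulting operator satisfies III but not II.

### Necessity in (ii)

Suppose $\mu(\infty)<\infty$. Take $w=\kappa*c^{-1/2}\ge c^{-1/2}$ and $a=w^{-2}\le c$. Then $w,w'$ are bounded and $\int_0^\infty w<\infty$, so (13) holds.

The support of $U$ has finite measure. Also $\Gamma(U)$ is bounded, because $a(\psi')^2\le(\int_0^\infty w)^2$. Hence $U\in D_N$.

If III held, there would be test functions $\varphi_n\to U$ in $D_N$, and then $|\varphi_n|\to U$ weakly in $D_N$. But (14) gives $h_1(U,|\varphi_n|)\le0$, so $U=0$, a contradiction. Thus III fails, while IV holds because $\partial\Omega=\emptyset$. ∎

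## 7. Proof of Theorem D

Let $C\in W^{1,1}_{\rm loc}(\mathbb R^d)$ be bounded and uniformly elliptic. The form $\int\nabla u\cdot C\nabla v$ has domain $W^{1,2}$. Its semigroup is conservative by the volume test [S], and IV is trivial. Integration by parts gives $R(1+H)\varphi=\varphi$ as in Section 2, so II is again equivalent to (6).

Condition III also holds. Let $T,f,u$ be as in Lemma 4. By mollification, (9) extends to bounded, compactly supported $W^{1,1}$ vector fields. Taking $\omega=C^{-1}\xi$ for a test field $\xi$ gives $|\int u\operatorname{div}\xi|\le K\|\xi\|_2$. Thus $u\in W^{1,2}$, so $u=Rf$ and $T=S$.

It remains to violate (6). We use the classical mechanism by which quasiconformal distortion of Cantor sets produces non-removable sets for bounded quasiregular maps; see Astala [A]. First let $d=2$. Identify $\mathbb R^2$ with $\mathbb C$, and let $D$ be the open unit disc.

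**The change of variables.** Let $N=36$ and $b=1/30$, so that $Nb>1$. Let $z_1,\dots,z_N$ be the centres of the squares of side $1/6$ tiling $[-\frac12,\frac12]^2$. The closed discs of radius $2b$ about the $z_i$ are disjoint and lie in $D$.

Choose $0<a<b$ with $Na^{2-p}<1$, and put
$$\alpha_i(z)=z_i+az,\qquad\beta_i(z)=z_i+bz .$$
Let $E$ and $E'$ be the Cantor sets generated by the $\alpha_i$ and the $\beta_i$ respectively. For a word $\omega$ in $\{1,\dots,N\}$, let $\alpha_\omega,\beta_\omega$ be the corresponding compositions.

Radial interpolation in each of the discs gives a smooth orientation-preserving diffeomorphism $F$ of $\mathbb C$ that is the identity outside the discs and equals $\beta_i\alpha_i^{-1}$ near $\alpha_i(\overline D)$. Put
$$P=\overline D\setminus\bigcup_i\alpha_i(D),\qquad P'=F(P)=\overline D\setminus\bigcup_i\beta_i(D).$$
Define $\Phi$ to be the identity outside $D$, and $\Phi=\beta_\omega F\alpha_\omega^{-1}$ on $\alpha_\omega(P)$. These formulas agree near the common boundary circles. So $\Phi:\mathbb C\setminus E\to\mathbb C\setminus E'$ is a smooth diffeomorphism. Set
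$$C=\det(D\Phi)\,(D\Phi)^{-1}(D\Phi)^{-T}.$$
Outside $D$ we have $C=I$. On $\alpha_\omega(P)$ we have $C=(C|_P)\circ\alpha_\omega^{-1}$. Hence $C$ is bounded and uniformly elliptic, and $|\nabla C|\le Ka^{-n}$ on $\alpha_\omega(P)$ when $|\omega|=n$.

**A bounded solution.** Let $\nu$ be the probability measure on $E'$ with $\nu(\beta_\omega(E'))=N^{-|\omega|}$, and put
$$f(z)=\int\frac{d\nu(\xi)}{z-\xi}.$$
Let $z\in\beta_\omega(P')$ with $|\omega|=n$. Split $E'$ according to the length $k\in\{0,\dots,n\}$ of the initial segment that the address of a point shares with $\omega$. The $k$-th part has mass at most $N^{-k}$. Its distance from $z$ is at least $\delta b^k$, for a fixed $\delta>0$. Since $Nb>1$,
$$|f(z)|\le K,\qquad|f'(z)|\le Kb^{-n}.$$

Define real functions $U,U^*$ by $U+iU^*=f^2\circ\Phi$. They are bounded. Since $|D\Phi|\le K(b/a)^n$ on $\alpha_\omega(P)$, their gradients there are at most $Ka^{-n}$. Hence
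$$\int_{D\setminus E}\big(|\nabla C|+|\nabla U|+|\nabla U^*|\big)^p\le K\sum_n(Na^{2-p})^n<\infty .$$
The set $E$ is covered by $N^n$ discs of radius $a^n$, and $Na<1$. So almost every line parallel to an axis misses $E$. By absolute continuity on lines, $C,U,U^*\in W^{1,p}_{\rm loc}(\mathbb R^2)$. Uniform ellipticity gives the same for $C^{1/2}$.

Let $J(\xi_1,\xi_2)=(\xi_2,-\xi_1)$. The Cauchy–Riemann equations and the identity $(\det M)M^{-1}J=JM^T$ give $C\nabla U=J\nabla U^*$ off $E$. Therefore, for every test function $\varphi$,
$$\int UH\varphi=\int C\nabla U\cdot\nabla\varphi=\int J\nabla U^*\cdot\nabla\varphi=0 .$$

**Failure of II.** The bounded function $u=U-RU$ satisfies $\int u(1+H)\varphi=0$ for all test functions. At infinity $U=\operatorname{Re}z^{-2}+O(|z|^{-3})$, so $U$ is a nonzero element of $L_2$.

If $u=0$, then $U=RU\in W^{1,2}$, and the resolvent equation gives $h(U)=0$. This forces $U=0$, a contradiction. Thus (6) fails.

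For $d>2$, use $C(x_1,x_2)\oplus I_{d-2}$. By Fubini's theorem, $u(x_1,x_2)$ again violates (6). ∎
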